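# Non-hyperbolic ergodic measures with full support, without domination in the center

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatti and Zhang proved that, open and densely among robustly transitive non-hyperbolic diffeomorphisms far from homoclinic tangencies, there is a fully supported non-hyperbolic ergodic measure which is a limit of periodic measures. Their proof needs the center bundle to split into dominated lines. We remove this hypothesis: the center may have any dimension and need not split at all. We also prescribe the measure up to isomorphism, as any aperiodic ergodic system of small entropy, for instance a Bernoulli shift. For general robustly transitive diffeomorphisms, with no partial hyperbolicity, we obtain the same conclusions with a whole homoclinic class as support.

## 1. Introduction

Robustly transitive diffeomorphisms need not be hyperbolic, and blenders [BD1] provide many examples. One way to detect the failure of hyperbolicity is to find an ergodic measure with a zero Lyapunov exponent. Robust examples of such measures first appeared in [GIKN, KN]. Then [BBD1] showed that they exist open and densely among non-Anosov robustly transitive diffeomorphisms, and raised the question of enlarging their support. The known answers are of two kinds.

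- *Open and dense results, with one-dimensional center bundles.* Bonatti and Zhang [BZ] obtain full support far from homoclinic tangencies; see also [BBD2]. Their measures come from the method of [GIKN], and so have zero entropy [KL]. For a one-dimensional center, full support together with positive entropy is obtained in [BDK, Ł]. If the strong foliations are also minimal, [DGRZ] realizes every entropy below the supremum for the given center exponent.
- *Residual results, with arbitrary center.* Here [CCGWY, WZ] and the recent [DGWY] build measures supported on a whole homoclinic class. They use infinitely many perturbations, and give no open set of diffeomorphisms.

The gap between the two has a precise cause. Without domination, a Lyapunov exponent is not the integral of a continuous function. A single visit to a small open set can exchange two tangent directions, and so change the exponent of a long orbit by a definite amount. A generic argument prevents this by a perturbation, which is not allowed when the diffeomorphism is fixed.

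We do not try to prevent these exchanges. We start with a hyperbolic measure whose weakest stable exponent is $-\eta$, and insert time near a blender, in a proportion comparable to $\eta$. The new exponent is still negative, but we know nothing more about it. What we control is the *center volume* exponent. It increases by an amount comparable to $\eta$, and it stays negative. Hence the successive values of $\eta$ are summable, and the limit measure has a zero exponent.

### 1.1. Results in the global setting

Let $M$ be a closed connected manifold of dimension $d$. We use the $C^1$ topology on $\mathrm{Diff}^1(M)$. The *index* of a hyperbolic set is its stable dimension, and Lyapunov exponents are ordered $\chi_1\le\dots\le\chi_d$. We write $\mathcal O_p$ for the orbit of a hyperbolic periodic point $p$, and $H(p)$ for its homoclinic class.

**Definition 1.1.** Let $h>0$. The point $p$ is *$(j,h)$-universal* if every invertible aperiodic ergodic system on a Lebesgue space, of entropy less than $h$, is isomorphic to $(f,\mu)$ for an invariant measure $\mu$ such that:

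- $\chi_j(\mu)=0$;
- $\operatorname{supp}\mu=H(p)$;
- $\mu$ is a weak∗ limit of measures on periodic orbits homoclinically related to $p$.

In particular, $\mu$ can then be chosen Bernoulli, with any entropy in $(0,h)$.

Let $\mathcal{RT}(M)$ be the set of robustly transitive diffeomorphisms. For $f\in\mathcal{RT}(M)$, let $I$ be the set of $k\in[1,d-1]$ for which there is a dominated splitting $TM=E\oplus F$ with $\dim E=k$. Let $\alpha$ and $\beta$ be the least and the greatest index of a hyperbolic periodic point.

Let $\mathcal P(M)$ be the open set of $f\in\mathcal{RT}(M)$ having

- a partially hyperbolic splitting $TM=E^s\oplus E^c\oplus E^u$ with $\dim E^c\geq1$, and
- hyperbolic periodic points of indices $\dim E^s$ and $\dim E^s+\dim E^c$.

These two indices are then $\alpha$ and $\beta$, and both belong to $I$.

**Theorem A.** *There is an open and dense subset of $\mathcal P(M)$ whose elements have the following property. For every $j\in(\alpha,\beta]$ with $j\in I$ or $j-1\in I$, there are $h>0$ and a $(j,h)$-universal point $p$ with $H(p)=M$. If $j\in I$, the point $p$ has index $j$.*

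*In particular, each of these diffeomorphisms has a non-hyperbolic Bernoulli measure with full support which is a limit of hyperbolic periodic measures.*

**Remark 1.2.** The class studied in [BZ, Theorem 1.2] is the part of $\mathcal P(M)$ where $I\supset[\alpha,\beta]$. Theorem A therefore contains that result.

New examples come from the robustly transitive perturbations of $\text{Anosov}\times\mathrm{Id}_{S^2}$ in [BD1]. Their center bundle is tangent to spheres, so it does not split. The center area is neither uniformly contracted nor uniformly expanded. Case 2 in the proof of Lemma 4.1 then shows that an open and dense subset of these maps lies in $\mathcal P(M)$.

The next result assumes nothing beyond robust transitivity.

**Theorem B.** *There is an open and dense subset of $\mathcal{RT}(M)$ whose elements are either Anosov or satisfy $\alpha<\beta$. In the second case, for every $j\in(\alpha,\beta]$ there are $h>0$ and a $(j,h)$-universal point of index $j$ or $j-1$.*

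The range of $j$ is optimal. Where $\alpha$ and $\beta$ are locally constant, no other exponent can vanish, by Franks' lemma and the ergodic closing lemma with control of exponents [ABC].

In the setting of minimal foliations we also get the optimal entropy bound. Let $\mathcal M(M)\subset\mathcal P(M)$ consist of the maps with $\dim E^c=1$ whose two strong foliations are robustly minimal.

**Corollary C.** *For $f$ in an open and dense subset of $\mathcal M(M)$, Theorem A holds with*
$$h=\sup\{h_\nu(f):\nu\text{ is ergodic and non-hyperbolic}\}.$$

One would like to have full support open and densely among all non-Anosov robustly transitive diffeomorphisms. **We do not prove this.** Theorem B reduces it to the equality $H(p)=M$. That equality holds on a residual subset of $\mathcal{RT}(M)$, but outside $\mathcal P(M)$ we do not know it on an open and dense subset. The desired statement would imply that periodic points are dense for an open and dense subset of $\mathcal{RT}(M)$, which to our knowledge is an open problem.

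### 1.2. Results in the semi-local setting

All three statements follow from a criterion that involves no perturbation. It uses an *$(i,j)$-configuration* $(p,\Gamma)$, a variant of the flip-flop configuration of [BBD1] defined in Section 2.5. Roughly, $p$ has index $j$, the set $\Gamma$ is a blender of index $i<j$, and discs close to $W^u(p)$ contain points that stay near $\Gamma$ for any prescribed time and then return to $p$.

For an ergodic measure $\nu$, put
$$V(\nu)=\chi_{i+1}(\nu)+\dots+\chi_j(\nu).$$

**Theorem D.** *Let $f\in\mathrm{Diff}^1(M)$ have a dominated splitting $TM=E\oplus F$ with $\dim E=i$, and an $(i,j)$-configuration $(p,\Gamma)$ such that $H(p)$ has period one. Let $\Sigma$ be a horseshoe homoclinically related to $p$. Let $\tau>0$ be the infimum of $V$ over the ergodic measures on $\Gamma$, and let $v>0$ be the supremum of $-V$ over those on $\Sigma$. Then $p$ is $(j,h)$-universal with*
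$$h=\frac{\tau}{\tau+v}\,h_{\rm top}(\Sigma).$$

Repeatedly changing a small proportion of each orbit is the idea of [GIKN]. Its combination with a blender and the Liao–Gan shadowing lemma comes from [BZ]. Our use of markers and code words follows the proofs of Krieger's theorems and of later universality theorems such as [QS].

## 2. Preliminaries

We collect the facts we need on hyperbolic sets, perturbations and symbolic models. We then prove a shadowing lemma and define configurations.

### 2.1. Dominated splittings and hyperbolic sets

We use the following standard facts; see [BDV]. A dominated splitting of a given index is unique, and splittings of different indices are nested. A dominated splitting extends to the maximal invariant set of a small neighborhood, as does uniform contraction or expansion of one of its bundles. By uniqueness, if two compact invariant sets have dominated splittings of the same index, so does their union.

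A *horseshoe* is an infinite locally maximal hyperbolic set conjugate to a transitive subshift of finite type. The *period* of $H(p)$ is the greatest common divisor of the periods of the periodic points homoclinically related to $p$. If it is one, then every horseshoe related to $p$ lies, together with $p$, in a topologically mixing horseshoe.

A transitive hyperbolic set containing $p$ lies in $H(p)$. Its ergodic measures are limits of periodic measures related to $p$.

### 2.2. Perturbations and generic properties

By Franks' lemma [Fr], a small change of $Df$ at finitely many points is realized by a small perturbation supported near those points. The new map can be made affine near them in given charts.

**Lemma 2.1** (Connecting lemma [H2]; see also [BC])**.** *Let $f$ be transitive and let $\mathcal U$ be a neighborhood of $f$. There is $N$ with the following property. Let $a,b$ be non-periodic points on different orbits, and let $U$ be a neighborhood of $\{a,\dots,f^N(a)\}\cup\{f^{-N}(b),\dots,b\}$. Then for some $g\in\mathcal U$ equal to $f$ outside $U$, the forward $g$-orbit of $f^{-1}(a)$ contains $f(b)$.*

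The *Lyapunov graph* of a periodic orbit is the convex function $k\mapsto\mathsf L_k=\chi_1+\dots+\chi_k$ on $\{0,\dots,d\}$.

**Lemma 2.2** ([BB, Theorem 2])**.** *Let $\gamma_n$ be periodic orbits converging to $M$ in the Hausdorff topology. For each $n$, take a convex graph that lies above the Lyapunov graph of $\gamma_n$ and agrees with it on $I\cup\{0,d\}$. Then, for large $n$, this is the Lyapunov graph of $\gamma_n$ for a diffeomorphism $f_n$ preserving $\gamma_n$, with $f_n\to f$.*

**Lemma 2.3.** *For $f$ in a residual subset of $\mathcal{RT}(M)$:*

1. *every periodic point $p$ is hyperbolic, $H(p)=M$, and periodic orbits of equal index are homoclinically related* [BC];
2. *every homoclinic class has period one* [AC];
3. *periodic measures are dense among invariant measures* [ABC, Theorem 3.5].

### 2.3. Symbolic models

**Lemma 2.4.**

1. *An invertible aperiodic ergodic system of finite entropy is isomorphic to an infinite, minimal, uniquely ergodic subshift $(X,\sigma,m)$* [K1].
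2. *Such a subshift embeds continuously and equivariantly in every mixing subshift of finite type of larger entropy* [K2].
3. *A continuous subadditive sequence $(u_n)$ on $X$ satisfies $\limsup_n\frac1n\max u_n\le\lim_n\frac1n\int u_n\,dm$* [Fu].

### 2.4. A shadowing lemma

Let $K$ be a compact invariant set with a dominated splitting $E^{cs}\oplus E^u$, where $E^u$ is uniformly expanded. Let $p\in K$ be a hyperbolic periodic point of index $\dim E^{cs}$. Define on $K$
$$a_\ell=\log\|Df^\ell|_{E^{cs}}\|,\qquad b_\ell=-\log\|(Df^\ell|_{E^u})^{-1}\|.$$
Fix $L$ such that
$$b_\ell\ge1\quad\text{and}\quad b_\ell\ge a_\ell+2\qquad\text{on }K,\text{ for all }\ell\ge L.\tag{2.1}$$

A *string* is an orbit segment in $K$ cut into blocks, with initial points $x_k$ and lengths $\ell_k\in[L,2L)$, such that all partial sums of the numbers $a_{\ell_k}(x_k)+1$ are non-positive. A *$\delta$-loop* is a finite succession of strings, with jumps at most $\delta$, which starts and ends within $\delta$ of $p$.

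The next lemma is the Liao–Gan shadowing lemma [G]. We include the argument because we need continuity and hyperbolicity of the result.

**Lemma 2.5.** *For every $\varepsilon>0$ there is $\delta>0$ with the following property. Given finitely many $\delta$-loops, every bi-infinite concatenation of them is $\varepsilon$-shadowed by an orbit that depends continuously and equivariantly on the concatenation. All these orbits lie in one transitive hyperbolic set containing $p$.*

*Proof.* Along a string, write $a_k,b_k$ for the values on the $k$-th block, and define
$$\log\rho_k=\max\Big\{\sum_{l<k}(a_l+1),\ -\sum_{l\ge k}(b_l-1)\Big\}.$$
Then $\rho_k\le1$, with equality at both ends of the string. The increment of a maximum lies between the increments of its two terms, so
$$a_k+1\le\log(\rho_{k+1}/\rho_k)\le b_k-1.$$

In the exponential chart at $x_k$, use the norm $\max(|v^{cs}|,|v^u|)/\rho_k$. In these norms $Df^{\ell_k}$ contracts $E^{cs}$ by $e^{-1}$ and expands $E^u$ by $e$. The ratios $\rho_{k+1}/\rho_k$ and their inverses are bounded in terms of $f$ and $L$. Thus, on balls of a small radius independent of the string, the nonlinear part of $f^{\ell_k}$ has a small Lipschitz constant.

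Jumps occur only where $\rho_k=1$. For small $\delta$, they add a small translation and a small change of splitting. The usual contraction argument in the space of sequences now gives a unique orbit that stays in these balls, and it depends continuously on the concatenation.

With finitely many loops the weights are bounded below. The invariant cones in the rescaled norms therefore give uniform hyperbolicity. Finally, add to the family a loop that runs along $\mathcal O_p$. The concatenations with a marked origin form a transitive subshift of finite type, whose image is the required set. ∎

### 2.5. Configurations

**Definition 2.6.** Let $i<j$. An *$(i,j)$-configuration* consists of a hyperbolic periodic point $p$ of index $j$ and a transitive hyperbolic set $\Gamma$ of index $i$, with the following properties.

**(C1)** Some compact invariant set $K_0\supset\mathcal O_p\cup\Gamma$ has a dominated splitting $E^{cs}\oplus E^u$, with $\dim E^{cs}=j$ and $E^u$ uniformly expanded.

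**(C2)** For some periodic point $q\in\Gamma$, the manifold $W^u(\mathcal O_q)$ meets $W^s(\mathcal O_p)$ transversely.

**(C3)** For every $\varepsilon>0$ and every disc $D_0\subset W^u(p)$ with $p$ in its interior, there are $T\ge1$ and a $C^1$-neighborhood $\mathcal W$ of $D_0$ as follows. Every $D\in\mathcal W$ meets $W^s(\Gamma)$. Moreover, for every $r\ge2T$, it contains a point $z$ with
$$d(f^kz,K_0)<\varepsilon\ \ (k\ge0),\qquad d(f^kz,\Gamma)<\varepsilon\ \ (T\le k\le r-T),\qquad d(f^kz,\mathcal O_p)<\varepsilon\ \ (k\ge r).$$

## 3. Realizing a prescribed system with a zero exponent: proof of Theorem D

Fix a system of entropy $h_X<h$ and represent it as $(X,\sigma,m)$, using Lemma 2.4. Let $\Lambda_0$ be a mixing horseshoe containing $p$ and $\Sigma$.

Call $\Phi:X\to M$ *admissible* if it is continuous, injective and equivariant, and its image lies in a transitive hyperbolic set containing $p$. By Lemma 2.4 there is an admissible map into $\Lambda_0$.

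On a compact invariant set with a dominated splitting $E^{cs}\oplus E^u$ of index $j$, the function
$$\psi=\log\big|\det Df|_{E^{cs}\cap F}\big|$$
is continuous, and $V(\nu)=\int\psi\,d\nu$. For admissible $\Phi$, we have $V(\Phi_*m)<0$.

Since $h_X<h$, we can choose $\theta$ with
$$\frac{h_X}{h_{\rm top}(\Sigma)-h_X}<\theta<\frac\tau v.\tag{3.1}$$
Put
$$\omega=\frac{\tau-\theta v}2,\qquad C_f=\log\max(\|Df\|,\|Df^{-1}\|),\qquad\kappa=\frac1{8(1+\theta)(C_f+1)}.$$

**Proposition 3.1.** *Let $\Phi$ be admissible. Set $\mu=\Phi_*m$, $\eta=-\chi_j(\mu)$, $t=\kappa\eta$ and $s=\theta t$, so that $t+s\le1/8$. Fix $\varepsilon>0$, a transverse homoclinic point $w$ of $\mathcal O_p$, and finitely many continuous functions $\varphi\ge0$ with $\int\varphi\,d\mu>0$. Then there is an admissible $\Phi'$ such that, with $\mu'=\Phi'_*m$:*

- **(a)** $V(\mu')\ge V(\mu)+\omega t$;
- **(b)** $m\{x:d(\Phi x,\Phi'x)>\varepsilon\}\le2(t+s)$;
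- **(c)** $\int\varphi\,d\mu'\ge(1-2(t+s))\int\varphi\,d\mu$ *for each given $\varphi$*;
- **(d)** $\Phi'(X)$ *meets* $B(w,\varepsilon)$.

*Proof.* We cut the orbits of $X$ into long pieces. On each piece we keep most of the $\Phi$-orbit, spend a proportion $t$ near $\Gamma$, and use a proportion $s$ to record the symbols that were overwritten. We may decrease $\varepsilon$, and it suffices to prove (b) and (d) with $4\varepsilon$.

**Step 1: constants.** Let $\Lambda$ be a transitive hyperbolic set containing $p$ and $\Phi(X)$. The set
$$\widehat\Lambda=\Lambda\cup\Lambda_0\cup\mathrm{Orb}(w)$$
is compact and hyperbolic of index $j$, hence disjoint from $\Gamma$. Let $\widetilde\Lambda$ and $K$ be the maximal invariant sets in small closed neighborhoods of $\widehat\Lambda$ and $\widehat\Lambda\cup K_0$, respectively. Then $\widetilde\Lambda$ is hyperbolic, and $K$ has a splitting as in (C1). Extend $\psi$ continuously from $K$ to $M$.

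Using Lemma 2.4(3), choose $L$ satisfying (2.1) and such that, for $\ell\ge L$,
$$a_\ell\le-2\ \text{ on }\widehat\Lambda,\qquad a_\ell\le-\tfrac12\eta\ell-2\ \text{ on }\Phi(X).\tag{3.2}$$

Fix $\zeta>0$ such that $10\zeta$ is less than $\omega t$ and than each number $(t+s)\int\varphi\,d\mu$. Choose $\ell_0$ such that the averages of $\psi$ over $\ell_0$ iterates exceed $\tau-\zeta$ on $\Gamma$ and $-v-\zeta$ on $\Sigma$. Decrease $\varepsilon$ so that the following hold.

- The $10\varepsilon$-neighborhood of $\widehat\Lambda\cup K_0$ lies in the neighborhood defining $K$, and $d(\Gamma,\widehat\Lambda)>10\varepsilon$.
- The number $10\varepsilon$ is an expansivity constant for $\Sigma$, and $w$ is more than $10\varepsilon$ away from the rest of its orbit.
- If $d(\Phi x,\Phi x')\le10\varepsilon$, then $x_0=x_0'$.
- Over distances at most $10\varepsilon$, the functions $a_\ell$ with $L\le\ell<2L$ vary by less than $1$. The functions $\varphi$, $\psi$ and the $\ell_0$-averages of $\psi$ vary by less than $\zeta$.

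Let $\delta_0$ be given by Lemma 2.5 for $K,L,\varepsilon$, and put $\varepsilon_1=\min(\varepsilon,\delta_0/3)$. Choose a continuous family of local unstable discs $W^u_{\rm loc}(y)$, $y\in\widetilde\Lambda$, all of whose backward iterates have diameter less than $\varepsilon_1$. Apply (C3) to $\varepsilon_1$ and $W^u_{\rm loc}(p)$, obtaining $T$ and $\mathcal W$.

Choose $\delta_1\le\varepsilon_1$ such that $W^u_{\rm loc}(y)\in\mathcal W$ whenever $d(y,p)\le\delta_1$. Choose $\delta\le\delta_1$ such that $\delta$-pseudo-orbits in $\widehat\Lambda$ are $\delta_1$-shadowed in $\widetilde\Lambda$. Fix $T_1\ge T$ with $d(f^{-T_1}w,p)<\delta$.

Every point of $\widehat\Lambda$ is joined to and from $p$ by pseudo-orbits in $\widehat\Lambda$, and $\Lambda_0$ is mixing. So there is $T_2\ge L$ with two properties.

- Any two points of $\widehat\Lambda$ are joined by a $\delta$-pseudo-orbit in $\widehat\Lambda$ of length $T_2$. We call it a *connection*.
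- Each point of $\mathcal O_p$ is joined to $p$, up to $\varepsilon_1$ at both ends, by an orbit segment of $\Lambda_0$ of length $T_2$.

**Step 2: columns and code words.** Choose a nonempty clopen set $B\subset X$ whose return times $n(x)$ are all at least $N$, where $N$ is large compared with all previous constants. The return times are bounded and locally constant. Visits to $B$ cut each orbit of $X$ into *columns*.

For a column of length $n$, put
$$r=\lfloor tn\rfloor,\quad n_c=\lfloor sn\rfloor,\quad n_0=2T_1+2T_2+n_c,\quad n_1=n-r-2T_2,\quad R=[n_0,n_1).$$
The set $[0,n)\setminus R$ consists of two intervals of total length $(t+s)n+O(1)$. It therefore carries at most $\exp((h_X+o(1))(t+s)n)$ different pairs of words of $X$.

On the other hand, $\Sigma$ contains an $(n_c,10\varepsilon)$-separated set with $\exp((h_{\rm top}(\Sigma)+o(1))sn)$ elements. By (3.1), we have $s\,h_{\rm top}(\Sigma)>(t+s)h_X$. Thus, for each $n\ge N$, we can assign distinct elements of this separated set to distinct pairs of words. We call the corresponding orbit segments *code words*.

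Partition $B$ into finitely many clopen pieces such that, on each piece, $n(x)$ and $x_0\dots x_{n(x)-1}$ are constant and each $\Phi(\sigma^kx)$, $0\le k<n(x)$, varies by less than $\varepsilon$.

**Step 3: one loop for each piece.** Choose a point $x$ in the piece. Form the following $\delta$-pseudo-orbit in $\widehat\Lambda$:

1. the *marker* $f^{k-T_1}(w)$, for times $k\le2T_1$;
2. a connection, the code word assigned to $x$, and another connection;
3. the points $\Phi(\sigma^kx)$, for $k\in R$;
4. a connection reaching $p$ at time $n_2=n_1+T_2$, followed by the orbit of $p$.

Let $y\in\widetilde\Lambda$ be a point that $\delta_1$-shadows it. By (C3), there is $z$ with $f^{n_2}z\in W^u_{\rm loc}(f^{n_2}y)$ which makes the excursion near $\Gamma$ described there, during the times $[n_2,n_2+r]$. We call this interval the *$\Gamma$-stage*.

The orbit of $z$ is $2\varepsilon_1$-close to the pseudo-orbit up to time $n_2$, and $\varepsilon_1$-close to $K_0$ afterwards. Hence $z\in K$.

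We claim that $z,\dots,f^{n_2+r}z$ is a string. Cut $[0,n_2]$ and $[n_2,n_2+r]$ separately into blocks with lengths in $[L,2L)$. By (3.2), each block of the first interval contributes a non-positive amount to the partial sums. A block of length $\ell$ that starts in $R$ contributes at most $-\eta\ell/2$, and these blocks have total length at least $n/2$. So the partial sum at time $n_2$ is at most $-\eta n/4$. The remaining blocks add at most
$$(C_f+1)r\le\eta n/8.$$
This proves the claim.

The string starts within $\delta_0$ of $p$ and ends, at time $n-T_2$, within $\varepsilon_1$ of $\mathcal O_p$. Append an orbit segment of $\Lambda_0$ of length $T_2$ leading back to $p$; it is a string by (3.2). The result is a $\delta_0$-loop of length exactly $n$.

Replace each column by its loop and apply Lemma 2.5. This defines a continuous equivariant map $\Phi'$ into a transitive hyperbolic set containing $p$. At positions in $R$, the new orbit is within $4\varepsilon$ of the $\Phi$-orbit. At position $T_1$, it is within $3\varepsilon$ of $w$. This gives (d), and also (b) when $N$ is large.

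**Step 4: injectivity.** Suppose $\Phi'x=\Phi'x'$, and that a column of $x$ ends at time $0$. Let $r$ be the length of its $\Gamma$-stage. The common orbit is $2\varepsilon$-close to $\Gamma$ throughout
$$[-T_2-r+T,\ -T_2-T].$$
Outside the $\Gamma$-stages, an orbit is $3\varepsilon$-close to $\widehat\Lambda$. This interval therefore lies in a single $\Gamma$-stage $[k-T_2-r',\,k-T_2]$ of $x'$, whose column ends at time $k$. In particular, $k\ge-T$ and $k-r'+T\le2T-r\le0$.

If $k\ge T$, then the description of the $\Gamma$-stage of $x'$ puts the orbit near $\Gamma$ at time $-T_2$. The description for $x$ puts it near $\mathcal O_p$ at that time, a contradiction. Hence $|k|\le T$.

At time $T_1$, the two markers now put the orbit within $3\varepsilon$ of both $w$ and $f^{-k}(w)$. Thus $k=0$. By symmetry, $x$ and $x'$ have the same columns.

Within each column, the two code words are $6\varepsilon$-close, hence equal. So the symbols outside $R$ agree. For $k\in R$ we have $d(\Phi\sigma^kx,\Phi\sigma^kx')\le8\varepsilon$, so $x_k=x_k'$ too. Thus $x=x'$.

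**Step 5: averages.** By unique ergodicity, averages along the $\Phi$-orbit over $R$ converge uniformly to integrals against $\mu$ as $N\to\infty$. On the $\Gamma$-stage and on the code word we use the choice of $\ell_0$. For large $N$, the average of $\psi$ over any column of the new orbit is therefore at least
$$(1-t-s)V(\mu)+\tau t-vs-10\zeta\ \ge\ V(\mu)+\omega t.$$
Here we used $V(\mu)<0$ and $\tau t-vs=2\omega t$.

Likewise, since $\varphi\ge0$, its average over each column is at least $(1-t-s)\int\varphi\,d\mu-10\zeta$. Integrating over $B$ with Kac's formula gives (a) and (c). ∎

*Proof of Theorem D.* Choose transverse homoclinic points $w_n$ of $\mathcal O_p$ such that every tail of the sequence is dense in $H(p)$. Starting from an admissible $\Phi_1$, apply Proposition 3.1 repeatedly. We obtain $\Phi_n,\mu_n,\eta_n,t_n,s_n$, with the following choices at step $n$.

Let $P_k$ denote the sum of the $k$ largest exponents. Then
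$$P_k(\nu)=\inf_\ell\frac1\ell\int\log\|\wedge^kDf^\ell\|\,d\nu.$$
Choose $N_n$ such that the functions $u_{n,k}=N_n^{-1}\log\|\wedge^kDf^{N_n}\|$ satisfy
$$\int u_{n,k}\,d\mu_n\le P_k(\mu_n)+1/n\qquad(1\le k\le d).$$
Choose $\rho_n\in(0,1/n)$ such that these functions vary by less than $1/n$ over distances at most $\rho_n$. Require also that the compact sets $\Phi_n\{x:x_0=a\}$, for the different symbols $a$, are more than $2\rho_n$ apart.

Apply the proposition with $w=w_n$, with $\varepsilon_n=2^{-n}\min_{l\le n}\rho_l$, and with the functions $\varphi_1,\dots,\varphi_{n-1}$. Here $\varphi_l\geq0$ is continuous, positive on $B(w_l,\varepsilon_l)$ and supported in $B(w_l,2\varepsilon_l)$. Since $m$ has full support, (d) gives $\int\varphi_l\,d\mu_{l+1}>0$, and (c) keeps this integral positive at later steps.

**Convergence.** Every $V(\mu_n)$ is negative, so (a) gives
$$\sum_nt_n\le\frac{|V(\mu_1)|}\omega<\infty.\tag{3.3}$$
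In particular $\eta_n\to0$, and $e_n=\sum_{l\ge n}2(t_l+s_l)\to0$. By (b) and the Borel–Cantelli lemma, $\Phi_n$ converges almost everywhere to an equivariant map $\Phi_\infty$, and
$$m\{d(\Phi_\infty,\Phi_n)>\rho_n\}\le e_n.\tag{3.4}$$
The measure $\mu=(\Phi_\infty)_*m$ is ergodic, and $\mu_n\to\mu$. By Section 2.1, it is supported in $H(p)$ and is a limit of periodic measures related to $p$.

**Isomorphism.** By (3.4), the symbol $x_0$ is a Borel function of $\Phi_\infty(x)$ outside a set of measure at most $e_n$. Letting $n\to\infty$, we see that $x_0$ is such a function almost everywhere. By equivariance the same holds for every $x_k$. Hence $\Phi_\infty$ is an isomorphism.

**Support.** By (c) and (3.3),
$$\int\varphi_n\,d\mu\ \ge\ \prod_{l>n}\big(1-2(t_l+s_l)\big)\int\varphi_n\,d\mu_{n+1}>0.$$
Thus $\operatorname{supp}\mu=H(p)$.

**The exponent.** Upper semicontinuity gives $P_k(\mu)\ge\limsup P_k(\mu_n)$. Conversely, $|u_{n,k}|\le dC_f$, so (3.4) gives
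$$P_k(\mu)\le\int u_{n,k}\,d\mu\le P_k(\mu_n)+\frac2n+2dC_fe_n.$$
Hence all exponents of $\mu_n$ converge to those of $\mu$. In particular, $\chi_j(\mu)=-\lim\eta_n=0$. ∎

## 4. Existence of configurations: proof of Theorem B

Dominated splittings and hyperbolic periodic points persist under perturbation. Hence $I,\alpha,\beta$ are locally constant on an open and dense subset of $\mathcal{RT}(M)$. Let $\mathcal U$ be a nonempty open set on which they are constant. Transitivity excludes sinks and sources, so $1\le\alpha\le\beta\le d-1$.

### 4.1. Periodic orbits with a neutral center

**Lemma 4.1.** *The set $I\cap[\alpha,\beta]$ is nonempty. Moreover, let $\alpha<j\le\beta$, and suppose that $i=\max\{k\in I:k<j\}$ exists and satisfies $i\ge\alpha$. Then a dense subset of $\mathcal U$ has a periodic orbit with*
$$\chi_i<0=\chi_{i+1}=\dots=\chi_j.\tag{4.1}$$

*Proof.* Take $f\in\mathcal U$ as in Lemma 2.3. It has periodic orbits $\gamma_n$ of index $\beta$ converging to $M$. By Lemma 2.2, we can make their graphs affine between consecutive elements of $I\cup\{0,d\}$. We call this *equalizing*. Multiplying the derivative along the orbit by a scalar close to $1$ then makes it hyperbolic. Its index lies in $I\cup\{0,d\}$ and in $[\alpha,\beta]$, which proves the first assertion.

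For the second, let $i'\ge j$ be the successor of $i$ in $I\cup\{d\}$. Let $J(\nu)$ be the integral of the logarithm of the Jacobian on the dominated bundle that carries the exponents $i+1,\dots,i'$. The function $J$ is affine and continuous, and it is positive on a periodic orbit of index $\alpha$.

*Case 1: $J>0$ on every invariant measure.* The graph of $\gamma_n$ satisfies $\mathsf L_j<\mathsf L_i<\mathsf L_{i'}$, so $j<i'$. Replace it by the graph that is constant on $[i,j]$, affine on $[j,i']$, and unchanged outside $(i,i')$. By convexity, the new graph lies above the old one. It is convex because $\chi_i(\gamma_n)<0$ and its slope on $[j,i']$ lies in $(0,\chi_{i'}(\gamma_n)]$. Lemma 2.2 gives (4.1).

*Case 2: $J\le0$ on some invariant measure.* Then $J$ vanishes on some invariant measure. Adding a small multiple of a fully supported invariant measure makes it fully supported, with $J$ arbitrarily small. By Lemma 2.3(3), there are periodic orbits converging to $M$ along which $J\to0$. Equalize them, and then multiply the derivative by a scalar close to $1$ to get $\chi_{i+1}=\dots=\chi_{i'}=0$. Domination gives $\chi_i<0$. ∎

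### 4.2. Construction of the blender

Blenders are obtained from strong homoclinic orbits in [BD2] when the center is one-dimensional. We use the covering property of [NP, BKR] to treat a center of any dimension.

**Proposition 4.2.** *Let $f\in\mathcal{RT}(M)$ have a periodic orbit satisfying (4.1), with $1\le i<j<d$. Then arbitrarily close to $f$ there is an open set of diffeomorphisms with an $(i,j)$-configuration, in which $p$ and $q$ depend continuously on the diffeomorphism.*

*Proof.* All perturbations below are arbitrarily small, so they preserve transitivity. We keep the name $f$. Put $c=j-i$.

**Step 1: a linear model.** A real matrix with spectrum on the unit circle is a limit of matrices of finite order. To see this, perturb the characteristic polynomial of each cyclic block to one with distinct roots of unity. By Franks' lemma, we may thus assume that the first return map is locally linear, and of finite order on its neutral space.

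Pass to a nearby periodic orbit in that neutral space whose derivative there is the identity. Make any neutral directions beyond the first $c$ slightly expanding, and linearize again. We obtain a point $o$ of period $\pi$ and coordinates in $\mathbb R^i\times\mathbb R^c\times\mathbb R^{d-j}$ in which
$$f^\pi(x,y,z)=(Ax,y,Bz),\qquad\|A\|<1,\quad\|B^{-1}\|<1.$$

**Step 2: strong homoclinic orbits.** Choose points $y_1,\dots,y_{k_*}$ that are $\frac14$-dense in the closed unit ball of $\mathbb R^c$, and put $y_0=0$.

We create $k_*+1$ distinct orbits that leave $o$ along the $z$-axis and return along the $x$-axis. Take $a$ on the $z$-axis and $b$ on the $x$-axis, both outside the orbits already built. If neither lies on such a connecting orbit, apply Lemma 2.1. The set $U$ can be chosen disjoint from the orbit of $o$, the earlier connecting orbits, the strict past of $a$ and the strict future of $b$. Repeat this $k_*+1$ times.

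**Step 3: the transitions.** On the $k$-th connecting orbit, choose $a_k$ on the $z$-axis and $b_k=f^{n_k}(a_k)$ on the $x$-axis, close to $o$. After a perturbation, $Df^{n_k}(a_k)$ sends the $z$-space transversely to the $(x,y)$-space, and the $(y,z)$-space transversely to the $x$-space.

There is then an invariant splitting along this orbit which converges to the coordinate splitting at both ends. Move $a_k$ far backward and $b_k$ far forward. Small changes of the derivative at the two ends make the transition block diagonal. Call its center block $C_k$.

Put $\lambda_0=\frac12$, and $\lambda_k=2$ for $k\ge1$. Choose an orthogonal matrix $R_k$ such that $\lambda_kR_kC_k^{-1}$ has positive determinant. This matrix is a product of matrices close to the identity. Insert these factors in the center derivative at successive $f^\pi$-iterates of $b_k$, and move $b_k$ beyond them. The center block is now $\lambda_kR_k$.

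Make each transition affine near $a_k$. Then compose it with a translation in the $y$-direction of size $O(\rho)$, cut off outside a fixed neighborhood of $b_k$. For small $\rho>0$ this is a small perturbation. The transitions become
$$a_k+(x,y,z)\longmapsto b_k+\big(A_kx,\ \lambda_kR_k(y-\rho y_k),\ B_kz\big).$$
The linear formula of Step 1 still holds near $o$, along the strict past of $a_k$, and along the future of $b_k$.

**Step 4: return maps.** Let $F_k$ consist of $n$ iterates of $f^\pi$, the $k$-th transition, and $n$ more iterates of $f^\pi$. Rescale $y$ by $\rho$, and rescale $x,z$ by a fixed small constant. For small $\rho$ and large $n$,
$$F_k(x,y,z)=\big(\xi_k+A_k'x,\ \lambda_kR_k(y-y_k),\ B_k'(z-\zeta_k)\big)$$
on the strip
$$Q_k=\{|x|\le1,\ |y|\le3,\ |B_k'(z-\zeta_k)|\le2\}.$$
The quantities $\xi_k,\zeta_k,A_k',(B_k')^{-1}$ tend to zero as $n\to\infty$. Fix a large $n$. From now on, take any diffeomorphism sufficiently close to $f$. Its corresponding iterates, still denoted $F_k$, are $C^1$-close to these affine maps.

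**Step 5: the configuration.** Let $K_0$ be the union of the orbits that have a bi-infinite itinerary through the strips $Q_k$ under the maps $F_k$. A cone around the $z$-space is strictly invariant and expanded. This gives (C1).

The map $F_0$ contracts $(x,y)$. Its only invariant point in $Q_0$ is a fixed point $p$ of index $j$. The maps $F_k$ with $k\ge1$ contract $x$, expand $(y,z)$, and stretch $Q_k$ across every strip. Each itinerary in $\{1,\dots,k_*\}^{\mathbb Z}$ is therefore realized by exactly one orbit. These orbits form a transitive hyperbolic set $\Gamma$ of index $i$.

Let $q$ be the fixed point of $F_1$. Its unstable manifold contains a nearly flat graph over $\{|y|\le3,|z|\le1\}$. The stable manifold of $p$ contains a nearly flat graph over $\{|x|\le1,|y|\le3\}$. They meet transversely, which gives (C2).

Let $\mathcal D$ be the family of graphs $z\mapsto(x(z),y(z))$ over $|z|\le1$ with $|x|\le1$, $|y|\le1$ and slope at most $1/100$. The local unstable manifold of $p$ lies in the interior of $\mathcal D$. For each $D\in\mathcal D$:

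- $F_0(D\cap Q_0)$ contains a member of $\mathcal D$;
- $F_k(D\cap Q_k)$ contains a member of $\mathcal D$ for some $k\ge1$.

For the second assertion, choose $y_k$ within $\frac14$ of $y(0)$. The image then satisfies $|y|<0.6$, and its slope decreases.

Thus a member of $\mathcal D$ contains points that follow expanding branches for as many returns as we wish, and then follow branch $0$ forever. It also contains a point that follows expanding branches forever, and this point lies in $W^s(\Gamma)$.

Now fix $\varepsilon$ and $D_0$ as in (C3). By compactness, there is $l$ such that a point with an itinerary of $l$ returns in both time directions stays $\varepsilon$-close to $K_0$ until its next return. It stays $\varepsilon$-close to $\Gamma$ if none of these symbols is $0$, and to $\mathcal O_p$ if all of them are $0$.

Points of $D_0$ sufficiently near $p$ have $l$ past returns along branch $0$. Some iterate of this part of $D_0$ along branch $0$ contains a disc in the interior of $\mathcal D$. Both properties hold, with the same number of iterates, for all discs in a neighborhood $\mathcal W$ of $D_0$.

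Given $r$, continue along expanding branches until a bounded time before $r$, leaving room for $l$ returns along branch $0$. Then follow branch $0$ forever. This proves (C3), with $T$ independent of $r$. ∎

*Proof of Theorem B.* It suffices to find a nonempty open subset of $\mathcal U$ where the conclusion holds.

If $\alpha=\beta$, Franks' lemma shows that no map in $\mathcal U$ has a non-hyperbolic periodic point. These maps satisfy Axiom A by [H1]. Being transitive, they are Anosov.

Otherwise, fix $i_0\in I\cap[\alpha,\beta]$. For $j\in(i_0,\beta]$, Lemma 4.1 and Proposition 4.2 give an open subset of $\mathcal U$ with an $(i,j)$-configuration, where $i\in I$. By Lemma 2.3, some map in this subset has $H(p)$ nontrivial and of period one. Both properties persist, so Theorem D applies on a smaller open set.

For $j\in(\alpha,i_0]$, apply the same argument to $f^{-1}$, to its exponent number $d+1-j$, and to the inverse of the prescribed system. The resulting periodic point has index $j-1$ for $f$. Treating the finitely many values of $j$ in succession finishes the proof. ∎

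## 5. Full support: proofs of Theorem A and Corollary C

### 5.1. Homoclinic classes that are robustly the whole manifold

The following argument extends to higher-dimensional centers the use of blenders in [BDPR, ACS].

**Lemma 5.1.** *Let $TM=E\oplus F$ be dominated with $\dim E=i$. Let $(p,\Gamma)$ be an $(i,j)$-configuration, with $q$ as in (C2).*

1. *Let $D$ be an open disc in the unstable manifold of a hyperbolic periodic orbit of index at most $i$. If $D$ meets $W^s(\mathcal O_p)$ transversely, then it meets $W^s(\mathcal O_q)$ transversely.*
2. *$H(p)\subset H(q)$.*

*Proof.* (1) By the inclination lemma, an iterate of $D$ contains a disc of the family $\mathcal W$ in (C3). So $D$ meets $W^s(\Gamma)$. The tangent spaces of $D$ contain $F$, while the stable manifolds of $\Gamma$ are tangent to $E$. The intersection is therefore transverse. Since $\Gamma$ is transitive, $W^s(\mathcal O_q)$ accumulates in the $C^1$ topology on each of these stable manifolds. This proves (1).

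(2) Let $U$ be a neighborhood of a transverse homoclinic point of $\mathcal O_p$. By (C2) and the inclination lemma, some open disc in $W^u(\mathcal O_q)\cap U$ meets $W^s(\mathcal O_p)$ transversely. By (1), it contains a transverse homoclinic point of $\mathcal O_q$. ∎

*Proof of Theorem A.* Work in a nonempty open subset of $\mathcal P(M)$ where $I,\alpha,\beta$ are constant. Write
$$I\cap[\alpha,\beta]=\{\alpha=i_0<i_1<\dots<i_l=\beta\}.$$
By Section 4, we may shrink this open set so that, for every $k=1,\dots,l$, there are an $(i_{k-1},i_k)$-configuration for $f$ and a $(d-i_k,d-i_{k-1})$-configuration for $f^{-1}$.

By Lemma 2.3, we may shrink it again so that the classes of all their distinguished periodic points are nontrivial and have period one, and those points of equal index are homoclinically related. Let $o_k$ be one of these points of index $i_k$. We claim that $H(o_k)=M$ for every $k$ and every map in this open set.

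First, $W^u(\mathcal O_{o_0})$ is dense. Indeed, every open set contains a point with arbitrarily remote backward iterates close to $o_0$. The local strong stable leaf of such an iterate crosses $W^u_{\rm loc}(o_0)$, because $o_0$ has index $\dim E^s$. Iterating forward gives a point of $W^u(\mathcal O_{o_0})$ in the open set. Symmetrically, $W^s(\mathcal O_{o_l})$ is dense.

Given a nonempty open set $U$, choose an open disc $D\subset W^u(\mathcal O_{o_0})\cap U$. It is tangent to $E^c\oplus E^u$, so the local strong stable leaves through $D$ cover an open set. The manifold $W^s(\mathcal O_{o_l})$ is dense and saturated by strong stable leaves, so it meets $D$. The intersection is transverse, since this manifold is tangent to $E^s\oplus E^c$.

Apply Lemma 5.1(1) successively for $k=l,l-1,\dots,1$. It follows that $D$ meets $W^s(\mathcal O_{o_0})$ transversely. Hence $H(o_0)=M$. Lemma 5.1(2), applied to the configurations for $f^{-1}$, gives $H(o_{k-1})\subset H(o_k)$. This proves the claim.

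Finally, Theorem D applied to the configurations for $f$ gives the conclusion for $j=i_k$. Applied to those for $f^{-1}$, it gives the conclusion for $j=i_{k-1}+1$. These are all the values of $j$ in the statement. ∎

### 5.2. The optimal entropy bound

*Proof of Corollary C.* Here $i=\alpha$ and $j=\alpha+1$, so $V$ is the center exponent. Yang and Zhang [YZ] prove the following on an open and dense subset of $\mathcal M(M)$. For every non-hyperbolic ergodic measure $\nu$ and every $\varepsilon>0$, there is a basic set of index $j$ with entropy greater than $h_\nu(f)-\varepsilon$, all of whose invariant measures are $\varepsilon$-close to $\nu$. Intersect that subset with the one constructed for Theorem A.

If $h_\nu(f)>0$, these basic sets contain horseshoes $\Sigma_n$ with
$$\liminf h_{\rm top}(\Sigma_n)\ge h_\nu(f),\qquad v(\Sigma_n)\to0.$$
Each $\Sigma_n$ is homoclinically related to $p$, because the unstable manifolds of both are strong unstable leaves, and these leaves are dense.

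The constant $\tau>0$ in Theorem D depends only on the configuration. The bound given by that theorem therefore eventually exceeds any number smaller than $h_\nu(f)$. Taking the supremum over $\nu$ proves the corollary. ∎
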